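\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{open_problem}[definition]{Open Problem}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On the Conjectures of Monov and Johnson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
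We prove that the critical points of the characteristic polynomial of a nonnegative matrix of order at most six have nonnegative power sums. In view of a recent counterexample of order seven, this determines exactly the orders in which Monov's conjecture is true. In order five we also prove Johnson's stronger conjecture that the critical points form the spectrum of a nonnegative matrix. The proofs start from the matching polynomial of the matrix, whose critical points we compare with those of two minorants by means of the Helton--Vinnikov theorem. The remaining cycles of the matrix are then reduced to a linear perturbation of a real-rooted quartic. We further show that the first six power sums are nonnegative in every order.
\end{abstract}

\maketitle

\section{Introduction}

The nonnegative inverse eigenvalue problem asks which polynomials are characteristic polynomials of entrywise nonnegative matrices. Its most basic necessary condition is that all power sums of the zeros, called \emph{moments}, are nonnegative. Monov \cite{Monov} conjectured that the critical points satisfy this condition too, and Johnson conjectured that they are again the spectrum of a nonnegative matrix (see \cite[Section~1]{HMPT}). For a given order $n\geq2$, the two questions read as follows.

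\begin{open_problem}[Monov, Johnson]
Let $p$ be the characteristic polynomial of a nonnegative matrix of order $n$.
\begin{enumerate}
\item[(M)] Are all moments of $p'$ nonnegative?
\item[(J)] Is $p'/n$ the characteristic polynomial of a nonnegative matrix?
\end{enumerate}
\end{open_problem}

A positive answer to (J) gives one to (M). Cronin and Laffey established (J) for $n\leq4$, and for $n\leq6$ if the trace is zero (see \cite[Section~1]{HMPT}). Hoover, McCormick, Paparella and Thrall \cite{HMPT} proved it for several classes of spectra, among them those of Ciarlet and Sule\u{\i}manova and those of nonnegative companion matrices. Very recently, Colbrook and Stepaniants \cite[Theorem~10.1]{CS} refuted both conjectures by a matrix of order seven, for which $p'$ has a negative seventh moment.

These results leave the orders five and six undecided. Loops are what makes these orders difficult: one cannot remove the trace by subtracting a multiple of the identity without losing nonnegativity. Moreover, (M) consists of infinitely many inequalities, and in order six they are not monotone in the entries of the matrix (Example~\ref{ex:monotone}).

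We answer (M) in both orders, and thereby for every $n$.

\begin{theorem}\label{thm:monov}
Let $n\geq2$. All moments of $p'$ are nonnegative for every nonnegative matrix of order $n$ if and only if $n\leq6$.
\end{theorem}

The new assertion is the sufficiency of $n\leq6$. Necessity is a routine extension of the example in \cite{CS}. In order five we obtain more.

\begin{theorem}\label{thm:johnson}
If $p$ is the characteristic polynomial of a nonnegative matrix of order $n\leq5$, then $p'/n$ is the characteristic polynomial of a nonnegative matrix.
\end{theorem}

Thus (J) is now undecided only for $n=6$, and we do not settle that case. Verbeken and Ginis \cite{VG} have recently given a realisability criterion in orders four and five; our proofs do not use it.

The first step of our argument keeps only the loops and the $2$-cycles of the matrix. What remains is a matching polynomial, which has real zeros. Its critical points dominate those obtained by deleting the loops, which are symmetric about the origin. Their moments dominate those obtained by deleting the $2$-cycles.

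The second step restores the longer cycles. For $n\leq6$ they change $p'$ by a polynomial of degree at most two. Either this change increases every moment or, after a constant has been split off, it is divisible by a linear factor of the unperturbed derivative. In the latter case we are left with a quartic that can be analysed directly.

\subsection*{Notation}
For a monic real polynomial $f$ of degree $m$, let $s_k(f)$ be the sum of the $k$-th powers of its zeros and put $f^*(z)=z^mf(1/z)$. Then
\[
-\log f^*(z)=\sum_{k\geq1}\frac{s_k(f)}{k}z^k .
\]
We write $f\in\calM$ if $s_k(f)\geq0$ for all $k\geq1$. We write $f\in\calH$ if $f$ is the characteristic polynomial of a nonnegative upper Hessenberg matrix whose subdiagonal entries equal $1$. Clearly $\calH\subseteq\calM$. For a formal power series $U$, the relation $U\succeq0$ means that all its coefficients are nonnegative. Zeros are counted with multiplicity.

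\subsection*{Organisation of the article}
Section~\ref{sec:matching} treats matching polynomials. Section~\ref{sec:quartics} studies perturbed quartics and contains the proofs of both theorems. Appendix~\ref{app:hessenberg} lists the members of $\calH$ that we need. Appendix~\ref{app:large} concerns the orders $n\geq7$.

\subsection*{AI disclosure statement}
This article was written by a large language model. None of the proofs relies on a computer calculation.

\section{Moment inequalities for matching polynomials}\label{sec:matching}

The Helton--Vinnikov theorem is a standard means of transferring eigenvalue inequalities from symmetric matrices to real-rooted polynomials. We use the homogeneous form given in \cite{LPR}; see also \cite{HV}.

\begin{proposition}[Helton--Vinnikov]\label{prop:hv}
Let $F\in\R[x,s,t]$ be homogeneous of degree $m$ with $F(1,0,0)=1$. Suppose that $x\mapsto F(x,s,t)$ has only real zeros for all $s,t\in\R$. Then $F(x,s,t)=\det(xI-sD-tJ)$ for some real symmetric matrices $D,J$ of order $m$.
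\end{proposition}

Fix a nonnegative matrix $A=(a_{ij})$ of order $n\geq2$ with characteristic polynomial $p$. Put $d_i=a_{ii}$, $b_{ij}=a_{ij}a_{ji}$ and $[n]=\{1,\dots,n\}$. For $T\subseteq[n]$ define
\[
M_T(x)=\sum_{\pi}(-1)^{\abs\pi}\prod_{\{i,j\}\in\pi}b_{ij}\prod_{i\in T\setminus\bigcup\pi}(x-d_i),
\]
where $\pi$ runs through all sets of disjoint two-element subsets of $T$. Set
\[
q=\frac1nM_{[n]}',\qquad c=\max_{i\neq j}\frac{d_i+d_j}{2}.
\]
The following is a consequence of the argument of Heilmann and Lieb \cite{HL}.

\begin{proposition}\label{prop:interlace}
For arbitrary real $d_i$ and $b_{ij}\geq0$, all $M_T$ have only real zeros. Let $\mu_1\geq\dots\geq\mu_{n-1}$ be the zeros of $q$. If $\abs T\geq2$, then all zeros of $M_T'$ lie in $[\mu_{n-1},\mu_1]$, and the $j$-th largest is at most $\mu_j$. In particular, $c\in[\mu_{n-1},\mu_1]$.
\end{proposition}

\begin{proof}
For $v\in T$ one has
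\[
M_T=(x-d_v)M_{T\setminus\{v\}}-\sum_{j\in T\setminus\{v\}}b_{vj}M_{T\setminus\{v,j\}}.
\]
By induction on $\abs T$, for $\operatorname{Im}x>0$ we get $M_T(x)\neq0$ and $\operatorname{Im}(M_T/M_{T\setminus\{v\}})(x)>0$. Hence every nonzero real linear combination of $M_T$ and $M_{T\setminus\{v\}}$ has only real zeros. By Rolle's theorem, the same holds for their derivatives. The Hermite--Kakeya theorem \cite[Section~6.3]{RS} shows that the zeros of $M_{T\setminus\{v\}}'$ weakly interlace those of $M_T'$. Iterating gives the bounds. Finally, $M_{\{i,j\}}'=2x-d_i-d_j$.
\end{proof}

We now compare $q$ with the polynomials obtained by setting all $d_i$, or all $b_{ij}$, equal to zero.

\begin{theorem}\label{thm:domination}
If $A$ is nonnegative, then
\begin{enumerate}[\upshape(i)]
\item $\mu_j+\mu_{n-j}\geq0$ for $1\leq j\leq n-1$;
\item $s_k(q)\geq c^k$ for all $k\geq1$, and consequently $(1-cz)/q^*(z)\succeq0$.
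\end{enumerate}
\end{theorem}

\begin{proof}
Let $F(x,s,t)$ be the polynomial $q$ formed with $sd_i$ and $t^2b_{ij}$ in place of $d_i$ and $b_{ij}$. It is homogeneous of degree $n-1$, monic in $x$ and even in $t$. By Propositions~\ref{prop:hv} and~\ref{prop:interlace},
\[
F(x,s,t)=\det(xI-sD-tJ),
\]
where we may take $D=\operatorname{diag}(\delta_1,\dots,\delta_{n-1})$. The $\delta_i$ are the critical points of $\prod_i(x-d_i)$, so they are nonnegative. Proposition~\ref{prop:interlace} with all $b_{ij}=0$ gives $\max_i\delta_i\geq c$. Since $F$ is even in $t$, the matrices $D+J$ and $D-J$ both have characteristic polynomial $q$, and the spectrum of $J$ is symmetric about $0$.

(i): By Weyl's monotonicity theorem, $\mu_j$ is at least the $j$-th largest eigenvalue of $J$. Adding these inequalities for $j$ and $n-j$ gives the claim.

(ii): For a symmetric matrix $X$ and even $l\geq0$, Jensen's inequality gives $(X^l)_{ii}\geq(X_{ii})^l$. Therefore
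\begin{equation}\label{eq:jensen}
\tfrac12\bigl((sD+J)^l+(sD-J)^l\bigr)_{ii}\geq(s\delta_i)^l .
\end{equation}
Put $\varphi(s)=\frac12\tr\bigl((sD+J)^k+(sD-J)^k\bigr)$, so that $\varphi(1)=s_k(q)$. For even $k$, summing \eqref{eq:jensen} gives $\varphi(1)\geq\sum_i\delta_i^k$. For odd $k$, we have $\varphi(0)=0$, and \eqref{eq:jensen} gives
\[
\varphi'(s)=\frac k2\sum_i\delta_i\bigl((sD+J)^{k-1}+(sD-J)^{k-1}\bigr)_{ii}\geq ks^{k-1}\sum_i\delta_i^k .
\]
In both cases $s_k(q)\geq\sum_i\delta_i^k\geq c^k$. The last assertion follows by exponentiating the series $\sum_k(s_k(q)-c^k)z^k/k$.
\end{proof}

To pass from $q$ to $p'$ we use a simple fact about power series.

\begin{lemma}\label{lem:series}
Let $U,V$ be real formal power series with $U(0)=1$, $V(0)=0$ and $-\log U\succeq0$. Then $1/U\succeq0$. If $V/U\succeq0$, then $-\log(U-V)\succeq0$. In particular, $f-\gamma\in\calM$ whenever $f\in\calM$ is nonconstant and $\gamma\geq0$.
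\end{lemma}

\begin{proof}
One has $1/U=\exp(-\log U)$ and $-\log(U-V)=-\log U+\sum_{j\geq1}(V/U)^j/j$. For the last claim take $U=f^*$ and $V=\gamma z^{\deg f}$.
\end{proof}

For a directed cycle $C$ on a subset of $[n]$, let $a_C$ be the product of the entries of $A$ along $C$. We call $C$ \emph{long} if it has at least three vertices and $a_C>0$. Grouping the permutations in $\det(xI-A)$ by their long cycles gives
\[
p=M_{[n]}-\sum_Ca_CM_{[n]\setminus C}+\dots,
\]
where the omitted terms involve two or more disjoint long cycles. For $n\leq6$, two such cycles cover $[n]$, so these terms are constant. Hence
\begin{equation}\label{eq:cycles}
\frac{p'}n=q-\frac1n\sum_{C\text{ long}}a_CM_{[n]\setminus C}'
\end{equation}
whenever $n\leq6$ or there are no two disjoint long cycles. This already answers (M) for $n\leq5$, as well as for a class of matrices of any order.

\begin{corollary}\label{cor:long}
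If every long cycle of $A$ has at least $n-2$ vertices, then $p'/n\in\calM$.
\end{corollary}

\begin{proof}
There are no two disjoint long cycles. For $\abs T\leq2$, the polynomial $M_T'$ is a nonnegative combination of $1$ and $x-c$. So \eqref{eq:cycles} becomes
\begin{equation}\label{eq:linear}
p'/n=q-\alpha(x-c)-\gamma,\qquad\alpha,\gamma\geq0,
\end{equation}
with $\alpha=0$ if $n\leq4$. Apply Theorem~\ref{thm:domination}(ii) and Lemma~\ref{lem:series}.
\end{proof}

\section{Perturbed quartics and critical points}\label{sec:quartics}

In order six, a $3$-cycle contributes a quadratic polynomial to \eqref{eq:cycles}. The proof of Corollary~\ref{cor:long} would go through if this contribution always increased the moments. The next example shows that it need not.

\begin{example}\label{ex:monotone}
Let $A$ consist of a loop of weight $d$, a $2$-cycle of weight $1$ and a $3$-cycle of weight $a$, on disjoint sets of vertices. Let $T$ be the complement of the $3$-cycle. Then
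\[
\frac{(M_T'/3)^*}{q^*}=\frac{1-\frac23dz-\frac13z^2}{1-\frac56dz-\frac23z^2+\frac12dz^3}.
\]
The coefficient of $z^3$ is $-\frac19d+\frac{25}{216}d^3$. For small $d>0$, the sixth moment of $p'$ therefore decreases when $a$ increases from $0$.
\end{example}

We shall reduce such perturbations to the following situation. Let $r_1\geq r_2\geq r_3\geq r_4$ be real, let $\nu\in[r_4,r_1]$ and $\alpha>0$, and put
\begin{equation}\label{eq:quartic}
\Pi=\prod_{j=1}^4(x-r_j),\qquad\tau=\sum_{j=1}^4r_j,\qquad G=\Pi-\alpha(x-\nu).
\end{equation}
Note that $G$ and $\Pi$ have the same first two moments. Part (i) below is a classical sign-change argument.

\begin{proposition}\label{prop:cases}
In the situation of \eqref{eq:quartic}, the following assertions hold.
\begin{enumerate}[\upshape(i)]
\item If $G$ has real zeros $y_1\geq\dots\geq y_4$, then $y_1\geq r_1$, $y_4\geq r_4$, and $s_k(G)\geq s_k(\Pi)$ for all odd $k$.
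\item Otherwise $G=(x-w)H$ with $H=(x-\rho)(x-\zeta)(x-\bar\zeta)$, where $\zeta\notin\R$ and $r_4\leq w\leq r_1\leq\rho$. If $w\leq\tau$, then $H\in\calH$. If $w>\nu$, then $r_3<\nu<w<r_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $G(r_1)\leq0$, and $G(x)>0$ for $x<r_4$. So $G$ has a real zero that is at least $r_1$, and none below $r_4$.

(i): Only $k\geq3$ needs consideration. If $y_l\geq r_l$ for all $l$, there is nothing to prove. Otherwise the indices $l$ with $y_l<r_l$ form an interval $\{i,\dots,j\}\subseteq\{2,3\}$. Let $\ell$ be the affine function that agrees with the convex function $kx^{k-1}$ at $y_j$ and $r_i$. Since the first two moments agree,
\[
s_k(G)-s_k(\Pi)=\sum_{l=1}^4\int_{r_l}^{y_l}\bigl(kx^{k-1}-\ell(x)\bigr)\,dx .
\]
For $i\leq l\leq j$, the integral runs backwards inside $[y_j,r_i]$, where the integrand is nonpositive. For the other $l$, it runs forwards outside $(y_j,r_i)$, where the integrand is nonnegative. So every summand is nonnegative.

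(ii): Now $G$ has exactly two real zeros $w\leq\rho$, and $G(x)\leq0$ precisely for $x\in[w,\rho]$. This gives $r_4\leq w\leq r_1\leq\rho$.

Suppose that $w\leq\tau$. Then $0\leq s_1(H)=\tau-w\leq3r_1\leq3\rho$. The expression
\[
3s_2(H)-s_1(H)^2=3\bigl(s_2(\Pi)-w^2\bigr)-(\tau-w)^2
\]
is a concave function of $w$. By the Cauchy--Schwarz inequality it is nonnegative at $w=r_1$ and $w=r_4$, hence also in between. Lemma~\ref{lem:hessenberg}(iv) gives $H\in\calH$.

Suppose that $w>\nu$. Then $\Pi(\nu)=G(\nu)>0$, which forces $r_3<\nu<r_2$. Thus $G(r_2)<0$, and so $w<r_2$.
\end{proof}

If $w>\tau$, the cubic factor has negative trace and cannot be realised. The next proposition shows that one further zero suffices to keep the moments nonnegative.

\begin{proposition}\label{prop:quartic}
In the situation of \eqref{eq:quartic}, suppose that $\nu\leq\tau$, $r_1+r_3\geq0$ and $r_2\geq0$. Then $(x-R)G\in\calM$ for every $R\geq\max\{r_1,-r_4\}$.
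\end{proposition}

\begin{proof}
Pairing $R$ with $r_4$ and $r_1$ with $r_3$ shows that $(x-R)\Pi\in\calM$. If $G$ has only real zeros, the claim follows from Proposition~\ref{prop:cases}(i). If it has nonreal zeros and $w\leq\tau$, then both $H$ and $(x-R)(x-w)$ lie in $\calM$. By Proposition~\ref{prop:cases}(ii), we may therefore assume that
\[
r_3<\nu\leq\tau<w<r_2 .
\]
Then $g\coloneqq G(\tau)$ satisfies $0<g\leq\Pi(\tau)$. Put
\[
\kappa=-\sum_{i<j}r_ir_j,\qquad\Sigma=(r_1-\tau)(\tau-r_3)+(r_2-\tau)(\tau-r_4).
\]
The two summands of $\Sigma$ are positive and have product $\Pi(\tau)$. This observation and an expansion of $\Sigma$ give
\begin{equation}\label{eq:sigma}
4\Pi(\tau)\leq\Sigma^2,\qquad\kappa=\Sigma+\tau^2-(r_1+r_3)(r_2+r_4).
\end{equation}

\emph{Case 1: $\tau\geq0$.} Consider any quartic $P=x^4-\tau x^3-\kappa x^2+\dots$ with a real zero $t$. Replace this zero by $t-\tau$. Comparing coefficients, the resulting quartic has the form $x^4-K(t)x^2-Cx+E$ with
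\[
K(t)=\kappa-(t-\tau)\tau,\qquad E=P(\tau)+(t-\tau)\tau(t^2-\kappa).
\]
Hence $K(t)^2-4E=\Phi(t)+4\bigl(\Pi(\tau)-P(\tau)\bigr)$, where
\[
\Phi(t)\coloneqq\bigl(\kappa+(t-\tau)\tau\bigr)^2-4\Pi(\tau)-4(t-\tau)\tau t^2 .
\]
For $P=\Pi$ and $t=r_2$, all four new zeros are real. So \eqref{eq:real-four} gives $K(r_2)\geq0$ and $\Phi(r_2)\geq0$. Since $(r_1+r_3)(r_2+r_4)\leq\tau^2/4$, \eqref{eq:sigma} gives $\kappa\geq\Sigma$ and thus $\Phi(\tau)\geq0$. Moreover, $\Phi''(t)=10\tau^2-24\tau t\leq0$ for $t\geq\tau$. It follows that $\Phi(w)\geq0$. Also $K(w)\geq K(r_2)\geq0$.

Now take $P=G$ and $t=w$, and put $\varepsilon=w-\tau$. The new quartic is $(x-\varepsilon)H$. It satisfies $4E\leq K(w)^2$, and $C=(\rho+\varepsilon)\abs{\rho+\zeta}^2\geq0$ by \eqref{eq:e3}. So $(x-\varepsilon)H\in\calH$ by Lemma~\ref{lem:hessenberg}(ii). As $0<\varepsilon\leq w$, we conclude that $G\in\calM$, which suffices.

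In the remaining cases $\tau<0$. Then $\abs\tau\leq R$, because $\tau\geq r_4$. Further, $(r_1+r_3)(r_2+r_4)\leq0$, so \eqref{eq:sigma} gives $\kappa-\tau^2\geq2\sqrt g$. Division with remainder defines a real number $\theta$ by
\begin{equation}\label{eq:division}
G=(x-\tau)(x^3-\kappa x-\theta)+g .
\end{equation}

\emph{Case 2: $\tau<0$ and $\theta\geq0$.} The equation $(\beta-\kappa)(\beta-\tau^2)+g=0$ has two solutions $\beta_1,\beta_2\in[\tau^2,\kappa]$. By \eqref{eq:division}, $G^*/(1-\tau z)=U-V$ with
\[
U=\frac{(1-\beta_1z^2)(1-\beta_2z^2)}{1-\tau^2z^2},\qquad V=\theta z^3+\frac{g\abs\tau z^5}{1-\tau^2z^2}.
\]
Here $-\log U\succeq0$ and $V\succeq0$. Lemma~\ref{lem:series} gives $s_k(G)\geq\tau^k\geq-R^k$ for all $k$.

\emph{Case 3: $\tau<0$ and $\theta<0$.} Now $G(0)=\tau\theta+g>0$. Since $\rho\geq0$, this implies $w>0$. Write $G=fh$ with
\[
f=(x-\rho)(x-w)=x^2-ux+W,\qquad h=x^2+vx+Y,
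\]
so that $v=u-\tau>u>0$, $W\geq0$ and $Y=\abs\zeta^2$. Comparing coefficients in \eqref{eq:division} gives
\[
\theta=vY-uW-uv(v-u).
\]
Thus $Y<W+u(v-u)$. Since $-\nu\geq-\tau=v-u$, we obtain
\[
f(\nu)-h(\nu)=-(u+v)\nu+W-Y>v(v-u)>0 .
\]
The same computation applies to $\Pi=f_0h_0$, where $f_0=(x-r_1)(x-r_2)$ and $h_0=(x-r_3)(x-r_4)$. Indeed, for $\Pi$ the number $\theta$ is replaced by $\theta-\alpha<0$. Hence $f_0(\nu)>h_0(\nu)$. Both $h(\nu)$ and $h_0(\nu)$ are positive, and therefore
\[
f(\nu)^2>G(\nu)=\Pi(\nu)>h_0(\nu)^2,\qquad\text{so that}\qquad f(\nu)>h_0(\nu).
\]
For $\psi(x)\coloneqq h_0(x)/(x-\nu)$, it follows that $\psi(w)>0$ and
\[
\psi(\rho)-\psi(w)=(\rho-w)\Bigl(1-\frac{h_0(\nu)}{f(\nu)}\Bigr)>0 .
\]
As $f_0(\rho)\psi(\rho)=\alpha=f_0(w)\psi(w)$, we get $f_0(\rho)<f_0(w)$, that is, $\rho+w<r_1+r_2$. Consequently $0<v<-(r_3+r_4)$. Using $s_2(G)=s_2(\Pi)$ and $0<w<r_2$, we arrive at
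\[
2\abs\zeta^2-\rho^2=w^2+v^2-\sum_jr_j^2\leq2r_3r_4-r_1^2\leq2r_1R-r_1^2\leq R^2 .
\]
By convexity, $R^k+\rho^k\geq2\abs\zeta^k$ for $k\geq2$, and so $R^k+s_k(G)\geq0$. For $k=1$ we have $R+\tau\geq0$.
\end{proof}

We can now combine the two sections.

\begin{proof}[Proof of Theorem~\ref{thm:monov}]
Corollary~\ref{cor:long} covers $n\leq5$, and Proposition~\ref{prop:seven} covers $n\geq7$. Let $n=6$. By \eqref{eq:cycles}, $p'/6=q-N$, where $N$ is a nonnegative combination of $1$, $x-c$ and the monic quadratics $N_T=M_T'/3$ with $\abs T=3$. Let $\alpha\geq0$ be the coefficient of $x^2$ in $N$, and put
\[
N_0=(x-\mu_1)(x-\mu_5),\qquad L=N-\alpha N_0 .
\]
Each $N_T-N_0$ is affine. By Proposition~\ref{prop:interlace}, it is nonnegative at $\mu_1$ and $\mu_5$, hence on $[\mu_5,\mu_1]$, and this interval contains $c$. Thus $L$ is affine with $L(c)\geq0$ and $L(\mu_1)\geq0$. Let $\beta$ be its slope.

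Suppose first that $\beta\geq0$. Then
\[
(p'/6)^*=q^*-\alpha z^3N_0^*-\beta z^4(1-cz)-L(c)z^5 .
\]
By Theorem~\ref{thm:domination}(i), the polynomial $q/N_0=(x-\mu_2)(x-\mu_3)(x-\mu_4)$ lies in $\calM$, so $N_0^*/q^*\succeq0$. Theorem~\ref{thm:domination}(ii) and Lemma~\ref{lem:series} now give $p'/6\in\calM$.

Suppose next that $\beta<0$. Then $\alpha>0$ and
\[
N=\alpha(x-\mu_1)(x-\nu)+L(\mu_1),\qquad\nu\coloneqq\mu_5-\beta/\alpha>\mu_5 .
\]
Let $\sigma_T$ be the sum of the zeros of $N_T$. Comparing the coefficients of $x$ in $N$ gives $\mu_1+\nu\leq\max_T\sigma_T$. We have $\sigma_T\leq\mu_1+\mu_2$ by Proposition~\ref{prop:interlace}, and also
\[
\sigma_T=\frac23\sum_{i\in T}d_i\leq\frac56\tr A=\mu_1+\dots+\mu_5 .
\]
So with $r_j=\mu_{j+1}$ we have $r_4\leq\nu\leq\min\{r_1,\tau\}$. In the notation of \eqref{eq:quartic},
\[
p'/6=(x-\mu_1)G-L(\mu_1).
\]
By Theorem~\ref{thm:domination}(i), Proposition~\ref{prop:quartic} applies with $R=\mu_1$. Lemma~\ref{lem:series} completes the proof.
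\end{proof}

To construct a matrix in order five, we also need to use that $q$ is the derivative of a real-rooted polynomial.

\begin{lemma}\label{lem:gaps}
The critical points $r_1\geq\dots\geq r_4$ of a quintic with only real zeros satisfy
\[
r_2-r_3\leq\tfrac32\bigl((r_1-r_2)+(r_3-r_4)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\lambda_1\geq\dots\geq\lambda_5$ be the zeros. By symmetry, it suffices to prove $r_2-\lambda_3\leq\frac32(r_1-r_2)$. We may assume that $\lambda_3<r_2$, and then $r_2<\lambda_2$. Proposition~\ref{prop:interlace} with $d_i=\lambda_i$ and $b_{ij}=0$ gives $2r_1\geq\lambda_1+\lambda_2$. Hence
\[
\frac2{r_1-r_2}\leq\frac1{\lambda_1-r_2}+\frac1{\lambda_2-r_2}=\sum_{j=3}^5\frac1{r_2-\lambda_j}\leq\frac3{r_2-\lambda_3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:johnson}]
We show that $p'/n\in\calH$, using the closure properties in Lemma~\ref{lem:hessenberg}(i) freely. Theorem~\ref{thm:domination}(i) and Lemma~\ref{lem:hessenberg}(ii) give $q\in\calH$. By \eqref{eq:linear}, it remains to treat $n=5$ and $\alpha>0$, and to show that $G=q-\alpha(x-c)\in\calH$. This is \eqref{eq:quartic} with $r_j=\mu_j$ and $\nu=c$. Since $\tau=\frac45\tr A$, we have
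\[
0\leq\tfrac14\tau\leq c\leq\tfrac58\tau .
\]
If $c\leq r_3$, then $r_2,r_3\geq0$ and
\[
G=(x-r_3)\bigl((x-r_1)(x-r_4)(x-r_2)-\alpha\bigr)-\alpha(r_3-c)\in\calH .
\]
So let $c>r_3$. If $G$ has only real zeros, then $y_1+y_4\geq r_1+r_4\geq0$ by Proposition~\ref{prop:cases}(i), and Lemma~\ref{lem:hessenberg}(iii) applies.

Otherwise, note that $G(x)>0$ for $x=r_3$ and for $r_3<x<\min\{c,r_2\}$. Since $r_3\leq\rho$, this gives $w\geq\min\{c,r_2\}\geq0$. If $w\leq\tau$, then $G=(x-w)H\in\calH$ by Proposition~\ref{prop:cases}(ii). We are left with the case
\[
r_3<c\leq\tau<w<r_2 .
\]
Put $m=(\tau-c)/3$, $\delta=c-m$ and $x_j=r_j-c$. The bounds on $c$ give $0\leq\delta\leq4m$. Moreover, $\sum_jx_j=-3\delta$, $x_3,x_4<0$ and $x_1\geq x_2>3m\geq\frac34\delta$. With $\Delta=(r_1-r_2)+(r_3-r_4)$, Lemma~\ref{lem:gaps} gives
\[
4\Delta\geq\Delta+2(r_2-r_3)=2(x_1+x_2)+3\delta\geq6\delta .
\]
In the variable $u=x-m$, division by $u-\delta=x-c$ yields
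\[
G=(u-\delta)\bigl(u^3-(K+\delta^2)u-\theta\bigr)+g,
\]
where $\theta\in\R$, $g=x_1x_2x_3x_4>0$ and
\[
K=2\delta^2-\sum_{i<j}x_ix_j=\abs{x_1x_3}+\abs{x_2x_4}+\tfrac14(\Delta^2-\delta^2)\geq2\sqrt g .
\]
Choose $\beta\in(0,K)$ with $\beta(K-\beta)=g$. Set $B=K+\delta^2-\beta>0$ and $C=\theta-\beta\delta$. Then
\[
G=(u-\delta)(u^3-Bu-C)-\beta(u^2-B).
\]
At $u=-\sqrt B$ the right-hand side equals $(\sqrt B+\delta)C$. This point corresponds to $x=m-\sqrt B<w$, where $G$ is positive. So $C>0$, and Lemma~\ref{lem:hessenberg}(ii), followed by the shift by $m\geq0$, gives $G\in\calH$.
\end{proof}

\appendix

\section{Hessenberg realisations}\label{app:hessenberg}

The realisability statements in this appendix are classical; see \cite{LL,Reams}. We include proofs because we need the Hessenberg form.

Suppose that $x^4-Kx^2-Cx+E$ has zeros $u_1,\dots,u_4$. Since their sum vanishes,
\begin{equation}\label{eq:e3}
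C=(u_1+u_2)(u_1+u_3)(u_1+u_4).
\end{equation}
If the zeros are real, the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:real-four}
K=\tfrac12\sum_ju_j^2\geq0,\qquad4E\leq K^2 .
\end{equation}

\begin{lemma}\label{lem:hessenberg}
\begin{enumerate}[\upshape(i)]
\item If $f,h\in\calH$ and $t\geq0$, then $fh$, $f-t$ and $f(x-t)$ lie in $\calH$.
\item The class $\calH$ contains $x-a$ and $(x-a)(x-b)$ for $a\geq\abs b$, and
\[
x^3-Bx-C,\qquad(x-\delta)(x^3-Bx-C)-\beta(x^2-B)
\]
for $B,C,\beta,\delta\geq0$. It also contains $x^4-Kx^2-Cx+E$ if $K,C\geq0$ and $4E\leq K^2$.
\item A monic quartic with real zeros $y_1\geq\dots\geq y_4$ lies in $\calH$ if $\sum_jy_j\geq0$ and $y_1+y_4\geq0$.
\item A monic real cubic $H$ with one real zero $\rho$ and two nonreal zeros lies in $\calH$ if $0\leq s_1(H)\leq3\rho$ and $s_1(H)^2\leq3s_2(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
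(i): For $fh$, form the direct sum of the two matrices and insert the missing subdiagonal entry. The result is block triangular. For $f-t$, add $t$ to the upper right entry. For $f(x-t)$, add $tI$.

(ii): The linear case is trivial. The quadratic is a shift of $x^2-(a-b)^2/4$, which is realised by a companion matrix. The matrix
\[
\begin{pmatrix}\delta&\beta&0&0\\1&0&0&C\\0&1&0&B\\0&0&1&0\end{pmatrix}
\]
realises the first quartic, and its lower right block of order three realises the cubic. For the last quartic, take $\delta=0$ and $\beta=B=K/2$, and subtract $K^2/4-E$.

(iii): If $y_2+y_3\geq0$, multiply two quadratics from (ii). Otherwise let $u_j$ be $y_j$ minus the mean of the zeros. Then $u_1+u_4=-(u_2+u_3)>0$, so $C\geq0$ by \eqref{eq:e3}. Now use \eqref{eq:real-four}, (ii) and (i).

(iv): Shifting by $s_1(H)/3$ turns $H$ into $x^3-Bx-C$ with $6B=3s_2(H)-s_1(H)^2\geq0$. Its real zero is nonnegative, so the product $C$ of its zeros is nonnegative. Apply (ii) and (i).
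\end{proof}

\section{The orders \texorpdfstring{$n\geq7$}{n>=7}}\label{app:large}

Theorem~\ref{thm:monov} shows that seven is the least order of a counterexample to (M). Here we show that seven is also the least exponent, whatever the order. Put $m_k=\tr(A^k)/n$. The expansion of $p'/p$ at infinity gives Monov's moment formula in the form
\begin{equation}\label{eq:moments}
s_k(p'/n)=nm_k-k\,[z^k]\log\Bigl(1+\sum_{j\geq1}m_jz^j\Bigr),
\end{equation}
where $[z^k]$ extracts the coefficient of $z^k$. The matrices in the second half of the next proof are modelled on the example in \cite{CS}.

\begin{proposition}\label{prop:seven}
Let $n\geq7$. For every nonnegative matrix of order $n$, one has $s_k(p'/n)\geq0$ for $1\leq k\leq6$. There is a nonnegative matrix of order $n$ with $s_7(p'/n)<0$.
\end{proposition}

\begin{proof}
We use the inequalities $m_{jl}\geq m_j^l$ of Johnson and of Loewy and London \cite{LL}. Put $t=m_1$. By \eqref{eq:moments}, $s_k(p'/n)=(n-k)m_k+\eta_k$, where $\eta_1=0$, $\eta_2=t^2$ and
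\begin{align*}
\eta_3&=t(3m_2-t^2),\\
\eta_4&=t(4m_3-t^3)+2(m_2-t^2)^2,\\
\eta_5&=5t(m_4-m_2^2)+5m_3(m_2-t^2)+t^3(5m_2-t^2),\\
\eta_6&=6tm_5+6m_4(m_2-t^2)+3(m_3-2tm_2+t^3)^2-2m_2^3-3t^2m_2^2+6t^4m_2-2t^6 .
\end{align*}
Thus $\eta_1,\dots,\eta_5\geq0$. From $m_5\geq t^5$ and $m_4\geq m_2^2$ we also get
\[
\eta_6\geq m_2(4m_2^2-9t^2m_2+6t^4)+4t^6\geq0 .
\]

Let $P_j$ be the permutation matrix of a $j$-cycle, and take
\[
A=(\varepsilon^2)\oplus\varepsilon P_2\oplus P_4\oplus0_{n-7}.
\]
As $\varepsilon\downarrow0$, we have $nm_1=\varepsilon^2$, $nm_2=2\varepsilon^2+O(\varepsilon^4)$ and $nm_4=4+O(\varepsilon^4)$, while $m_3,m_5,m_6,m_7$ are $O(\varepsilon^6)$. Hence \eqref{eq:moments} gives
\[
s_7(p'/n)=-14m_1m_2m_4+O(\varepsilon^6)=-\frac{112}{n^3}\varepsilon^4+O(\varepsilon^6),
\]
which is negative for small $\varepsilon>0$.
\end{proof}

\end{document}
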